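\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathfrak{M}_+^1}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tr}{^{\intercal}}

\title{Mean Field Games with common noise and controlled diffusion: existence by Brouwer's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.}
We give a short proof of the existence theorem of Barrasso \& Touzi for weak relaxed solutions of mean field games with common noise and controlled diffusion. The population is restricted to finitely many strategies, so that the only fixed point to be found is a vector of proportions. The original definition needs one correction: controls must not anticipate the random measure. We show that the theorem is false without it. When there is no common noise, we also obtain the associated McKean-Vlasov second order backward SDE by a direct argument.

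\section{Introduction}

This paper concerns the mean field game in which a typical player, facing a random measure $M$ on path space, maximizes
$$
\EE\Big[\xi(X)+\int_0^Tf_t(X,\alpha_t,M)dt\Big]
$$
over controls $\alpha$, subject to
$$
dX_t=b_t(X,\alpha_t,M)dt+\sigma^1_t(X,\alpha_t,M)dW^1_t+\sigma^0_t(X,\alpha_t,M)dW^0_t .
$$
The noise $W^1$ is private, while $W^0$ is shared by all players. The game is in \emph{weak equilibrium} when $M$ is the conditional law of an optimal state given $(W^0,M)$. Controls are \emph{relaxed}, that is, measure valued.

The existence of such an equilibrium for bounded continuous coefficients is Theorem 3.2 of Barrasso \& Touzi \cite{BT}. Their argument studies the continuity of a correspondence of admissible laws and quantizes $W^0$. It then applies Berge's theorem and an extension of Kakutani's theorem in a space of laws of random measures, and finally refines the quantization.

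We do not look for $M$ as a fixed point. The proof runs as follows.
\begin{enumerate}
\item Split the population among $n$ given strategies, in proportions $\theta_1,\dots,\theta_n$. An Euler scheme computes $M$ forward in time, continuously in $\theta$.
\item By Brouwer's theorem, choose $\theta$ so that only the best of these strategies are used.
\item Let $n\to\infty$. The strategies are dense, so no deviation is profitable in the limit.
\end{enumerate}
The first two steps take place on one probability space, where conditioning on $W^0$ is an $L^1$ contraction. This is why we need no quantization, no correspondence and no infinite dimensional fixed point theorem.

The definition of admissibility in \cite{BT} lets a player know in advance the part of $M$ which does not come from $W^0$. With that definition an equilibrium need not exist, as we prove in Appendix \ref{A1}. We therefore require controls to be causal with respect to $(W^1,W^0,M)$, in line with the compatibility condition of Carmona, Delarue \& Lacker \cite{CDL}. The assumptions on the coefficients are those of \cite{BT}.

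The second result of \cite{BT}, their Theorem 4.4, describes the equilibrium without common noise by a McKean-Vlasov second order backward SDE (2BSDE). We prove it from dynamic programming and one change of measure, without any theory of backward SDEs. Here the drift and diffusion actions must be relaxed jointly, see Appendix \ref{A2}.

\vspace{3mm}
\noindent{\bf Literature review.} Mean field games originate with Lasry \& Lions \cite{LL} and Huang, Malham\'e \& Caines \cite{HMC}. Lacker \cite{L15} proved existence with controlled diffusion and no common noise. Weak equilibria and the quantization method are due to Carmona, Delarue \& Lacker \cite{CDL}, for uncontrolled diffusion. Other routes are known under additional structure: Tangpi \& Wang \cite{TW} use Malliavin calculus, while Djete \cite{D} and Bayraktar, He, Yu \& Yuan \cite{BHYY} freeze the path of the common noise.

Our proof combines known ideas. The Euler scheme is that of Hammersley, \v{S}i\v{s}ka \& Szpruch \cite{HSS} for uncontrolled McKean-Vlasov equations with common noise. The use of Brouwer's theorem goes back to Nash \cite{N}, and games restricted to finitely many policies appear in the learning algorithm of Muller et al.\ \cite{PSRO}. The density of continuous adapted controls comes from \cite[Lemma 3.11]{CDL} and Beiglb\"ock \& Lacker \cite{BL}, and we reprove the version we need. Fischer \cite{F} and Lacker \cite{L16} use such controls to test limits of $N$-player equilibria. Projecting a relaxed control on a smaller filtration is classical, see El Karoui, Nguyen \& Jeanblanc \cite{ENJ}.

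For 2BSDEs we refer to Soner, Touzi \& Zhang \cite{STZ} and Possama\"{\i}, Tan \& Zhou \cite{PTZ}, on which \cite{BT} relies. Our direct construction of the integrand from the value process follows Nutz \cite{Nu12,Nu15}.

\vspace{3mm}
Section \ref{S2} defines the game, and Section \ref{S3} contains the whole existence proof. The result on 2BSDEs is stated in Section \ref{S4} and proved in Section \ref{S5}. The counterexamples of the Appendix are not used in the proofs. References to \cite{BT} are to its arXiv version.

\section{Formulation of the Mean Field Game}\label{S2}

\subsection{Notations}

For a Polish space $E$, let $\MM(E)$ be the space of probability measures on $E$, with the weak topology. Fix $T>0$, $x_0\in\RR^d$, integers $p_1\ge1$ and $p_0\ge0$, and a compact metric space $A$. Set $p:=p_1+p_0$ and $\hat A:=\MM(A)$. For a function $g$ on $A$ and $\nu\in\hat A$, we write $g(\nu):=\int g\,d\nu$.

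Let $\cX:=\mathcal C([0,T],\RR^d)$ and $\mathcal W:=\mathcal C([0,T],\RR^p)$. Let $\mathcal Q$ be the compact space of measures $q_t(da)dt$ on $[0,T]\times A$ with $q_t\in\hat A$. The canonical element of $\Omega:=\cX\times\mathcal Q\times\mathcal W\times\MM(\cX)$ is $(X,Q,W,M)$, where $W=(W^1,W^0)$.

We write $x_{\wedge t}$ for the path $x$ stopped at $t$, $m_{\wedge t}$ for the image of $m$ under $x\mapsto x_{\wedge t}$, and $q_{\wedge t}$ for the restriction of $q$ to $[0,t]\times A$. These operations are jointly continuous. The filtration $\mathbb F$ is given by $\mathcal F_t:=\sigma\big((X,Q,W,M)_{\wedge t}\big)$. A process $\Lambda$ is \emph{causal for} a process $\Theta$ if, for every $t$, the conditional law of $\Lambda_{\wedge t}$ given $\Theta$ depends only on $\Theta_{\wedge t}$. Finally, $c^+$ is the pseudo-inverse of a matrix $c$.

\subsection{Controlled state process}

The coefficients $b$, $\sigma=(\sigma^1\,|\,\sigma^0)$ and $f$ are Borel functions of $(t,x,a,m)$ with values in $\RR^d$, $\RR^{d\times p}$ and $\RR$. At time $t$ they depend on $(x,m)$ only through $(x_{\wedge t},m_{\wedge t})$. With $\bar b:=\binom{b}{0}$ and $\bar\sigma:=\binom{\sigma}{I_p}$, set
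$$
\mathcal A^{a,x,m}_t\phi:=\bar b_t(x,a,m)\cdot D\phi+\tfrac12(\bar\sigma\bar\sigma\tr)_t(x,a,m):D^2\phi .
$$

\begin{definition}\label{adm}
Let $\Pi^0$ be the set of laws of $(W^0,M)$ under which $W^0$ is a Brownian motion in the filtration of $(W^0,M)$. For $\pi^0\in\Pi^0$, the set $\cP(\pi^0)$ of \textbf{admissible controls} consists of the $\PP\in\MM(\Omega)$ under which $(W^0,M)$ has law $\pi^0$ and
\begin{enumerate}
\item $(X_0,W_0)=(x_0,0)$, and for all $\phi\in\mathcal C^2_b(\RR^{d+p})$ the process
$$\phi(X_t,W_t)-\int_0^t\!\!\int_A\mathcal A_r^{a,X,M}\phi(X_r,W_r)Q_r(da)dr$$
is an $\mathbb F$-martingale;
\item $W^1$ is independent of $(W^0,M)$;
\item $Q$ is causal for $(W,M)$.
\end{enumerate}
\end{definition}

For bounded coefficients, Item 1 says that $W$ is an $\mathbb F$-Brownian motion and that $X$ is a semimartingale started at $x_0$, with drift $b_t(X,Q_t,M)$ and
\begin{equation}\label{char}
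d\langle X\rangle_t=(\sigma\sigma\tr)_t(X,Q_t,M)dt,\qquad d\langle X,W\rangle_t=\sigma_t(X,Q_t,M)dt .
\end{equation}

\begin{remark}
In \cite[Definition 2.1]{BT}, Item 3 only asks that $Q$ be causal for $W$, which already follows from Item 1. This is the condition we have corrected. Item 2 is worded there with $M$ alone, but is used in the above form, see \cite[Corollary 3.5 and Lemma 3.7]{BT}.
\end{remark}

\subsection{The Mean Field Game}

Given $\xi:\cX\to\RR$, the reward is
$$J(\PP):=\EE^{\PP}\Big[\xi(X)+\int_0^Tf_t(X,Q_t,M)dt\Big].$$

\begin{definition}
A \textbf{weak relaxed solution} of the game is a measure $\PP$ which maximizes $J$ over $\cP(\pi^0)$ for some $\pi^0\in\Pi^0$, and satisfies
\begin{equation}\label{equil}
M=\PP[X\in\cdot\,|\,W^0,M],\quad\PP\text{-a.s.}
\end{equation}
\end{definition}

\section{Weak relaxed Nash equilibrium}\label{S3}

\subsection{Assumptions and main result}

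\begin{assumption}\label{H}\
\begin{enumerate}
\item[\rm(i)] The functions $b,\sigma,f,\xi$ are bounded, and continuous in $(x,a,m)$ for each $t$.
\item[\rm(ii)] Two measures which satisfy Item 1 and give the same law to $(Q,W,M)$ are equal.
\end{enumerate}
\end{assumption}

This is Assumption 3.1 of \cite{BT}, without its requirement that the state equation have a solution.

\begin{theorem}\label{main}
Under Assumption \ref{H}, the game has a weak relaxed solution.
\end{theorem}

Condition (i) is in force throughout this section. Condition (ii) is used only once, in the final proof of the theorem.

\subsection{Preliminary topological results}

\begin{lemma}\label{stab}
Let $\eta_n:[0,T]\to[0,T]$ be Borel, with $t-T/n\le\eta_n(t)\le t$. Let $\PP_n$ satisfy Item 1 with $b_r,\sigma_r$ evaluated at $(X_{\wedge\eta_n(r)},a,M_{\wedge\eta_n(r)})$. Then the laws of $(X,Q,W)$ under the $\PP_n$ are tight. If $\PP_n\to\PP$ along a subsequence, then $\PP$ satisfies Item 1, and $J(\PP_n)\to J(\PP)$ along it.
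\end{lemma}

\begin{proof}
Tightness follows from $\EE^{\PP_n}|X_t-X_s|^4\le C|t-s|^2$ and the compactness of $\mathcal Q$.

Let $\omega^n=(x^n,q^n,w^n,m^n)\to\omega=(x,q,w,m)$. Let $g^n(r,a)$ be the delayed integrand of Item 1 at $\omega^n$, and $g(r,a)$ the original one at $\omega$. These functions are uniformly bounded, and $\sup_a|g^n-g|(r,a)\to0$ for each $r$. Also $\int_{[s,t]\times A} g\,dq^n\to\int_{[s,t]\times A} g\,dq$, because $\mathcal C([0,T]\times A)$ is dense in $L^1([0,T];\mathcal C(A))$. Hence the increments $\Phi_n$ and $\Phi$ over $[s,t]$ of the two processes of Item 1 satisfy $\Phi_n(\omega^n)\to\Phi(\omega)$. By Skorokhod's representation,
$$\EE^\PP[\psi\Phi]=\lim\EE^{\PP_n}[\psi\Phi_n]=0$$
for every bounded continuous $\mathcal F_s$-measurable $\psi$. This is Item 1. The same argument applied to $f$ shows that $J$ is continuous.
\end{proof}

We next write the state equation as an It\^o equation. Let $\bar W:=(W,W^2)$, where $W^2$ is an additional $d$-dimensional Brownian motion. Omitting $(t,x,m)$, set for $\nu\in\hat A$
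$$
\gamma(\nu):=\big((\sigma\sigma\tr)(\nu)-\sigma(\nu)\sigma(\nu)\tr\big)^{1/2},\qquad\Sigma(\nu):=\big(\sigma(\nu)\,|\,\gamma(\nu)\big).
$$
The matrix under the root is nonnegative by Jensen's inequality, so $\Sigma$ is well defined, bounded, and continuous in $(x,\nu,m)$. Consider
\begin{equation}\label{SDE}
dX_t=b_t(X,Q_t,M)dt+\Sigma_t(X,Q_t,M)d\bar W_t,\qquad X_0=x_0,
\end{equation}
on any filtered space where $\bar W$ is a Brownian motion and $(X,Q,M)$ is adapted. A solution satisfies \eqref{char}, so its law satisfies Item 1.

Since $\Sigma$ is not affine in $\nu$, we identify $q\in\mathcal Q$ with $\hat q:=\delta_{q_t}(d\nu)dt$, a relaxed control on the compact space $\hat A$. If $q^k_t\to q_t$ for a.e.\ $t$, then $\hat q^k\to\hat q$.

Let $E:=[0,1]\times\mathcal C([0,T],\RR^{p+d})\times\MM(\cX)$. A \emph{strategy} is a map $\alpha:E\to\mathcal Q$ of the form
\begin{equation}\label{strat}
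\alpha_t(u,\bar w,m)=h_j(u,\bar w_{\wedge t_j},m_{\wedge t_j}),\qquad t\in(t_j,t_{j+1}],
\end{equation}
where $t_j=j2^{-k}T$ for some $k$, and the $h_j:E\to\hat A$ are continuous.

\begin{lemma}\label{dense}
There is a sequence of strategies $(\alpha^i)_{i\ge1}$ with the following property. Let $Q$ be causal for $\Theta=(\bar W,M)$, and let $\zeta$ be uniform on $[0,1]$ and independent of $\Theta$. Then the law of $(\hat Q,\Theta)$ lies in the closure of the laws of $(\hat\alpha^i(\zeta,\Theta),\Theta)$, $i\ge1$.
\end{lemma}

\begin{proof}
Embed $E$ in a compact metric space $\bar E$, and fix a countable uniformly dense subset $\mathcal D$ of $\mathcal C(\bar E,\hat A)$. Let $(\alpha^i)$ enumerate the strategies with all $h_j$ in $\mathcal D$.

On $(t_j,t_{j+1}]$, replace $Q$ by its average $\nu_j$ over $(t_{j-1},t_j]$, with $\nu_0$ constant. By Lebesgue's differentiation theorem, these step controls converge to $Q_t$ for a.e.\ $t$ as $k\to\infty$. So it suffices to approximate one of them.

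By causality, the conditional law of $\nu_j$ given $(\Theta,\nu_0,\dots,\nu_{j-1})$ depends only on $(\Theta_{\wedge t_j},\nu_0,\dots,\nu_{j-1})$. Sample successively from these laws, using independent uniform variables extracted from $\zeta$. This gives Borel maps $h_j$ such that $\big((h_j(\zeta,\Theta_{\wedge t_j}))_j,\Theta\big)$ has the law of $\big((\nu_j)_j,\Theta\big)$.

By Lusin's theorem, $h_j$ is continuous on a compact set of probability close to one. As $\hat A$ is convex, this restriction extends to an element of $\mathcal C(\bar E,\hat A)$, by the Tietze-Dugundji theorem \cite[Theorem 4.1]{Du}. So $h_j$ is a limit in probability of elements of $\mathcal D$.
\end{proof}

\subsection{Equilibria with finitely many strategies}

Fix a probability space carrying a Brownian motion $\bar W$ and an independent uniform variable $\zeta$, known at time $0$. For each $n$, choose a grid $(s_l)$ of mesh at most $T/n$ which contains the grids of $\alpha^1,\dots,\alpha^n$. Set $\eta_n(0):=0$ and $\eta_n(t):=s_l$ on $(s_l,s_{l+1}]$.

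For $\theta$ in the simplex $\Delta_n$ of probability vectors of $\RR^n$, consider the following system, where $i\le n$ and $X^i_0=x_0$:
\begin{equation}\label{euler}
\begin{aligned}
dX^i_t&=b_t(X^i_{\wedge\eta_n(t)},Q^i_t,M_{\wedge\eta_n(t)})dt+\Sigma_t(X^i_{\wedge\eta_n(t)},Q^i_t,M_{\wedge\eta_n(t)})d\bar W_t,\\
Q^i&=\alpha^i(\zeta,\bar W,M),\qquad M=\sum_{i\le n}\theta_i\,\PP[X^i\in\cdot\,|\,W^0].
\end{aligned}
\end{equation}
Let $J^n_i(\theta):=\EE\big[\xi(X^i)+\int_0^Tf_t(X^i,Q^i_t,M)dt\big]$ be the reward of strategy $i$.

\begin{proposition}\label{finite}
For each $\theta\in\Delta_n$, the system \eqref{euler} has a unique adapted solution. Moreover, there is $\theta^n\in\Delta_n$ such that
\begin{equation}\label{nash}
J^n_i(\theta^n)\le\theta^n\cdot J^n(\theta^n)\quad\text{for all }i\le n .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that the $X^i$ are constructed and adapted on $[0,s_l]$. Then $M_{\wedge s_l}=\sum_i\theta_i\PP[X^i_{\wedge s_l}\in\cdot\,|\,W^0]$ is known. For $t\le s_l$, the measure $M_{\wedge t}$ depends only on $W^0_{\wedge t}$, since the later increments of $W^0$ are independent of $(\zeta,\bar W_{\wedge t})$. The controls and the integrands on $(s_l,s_{l+1}]$ are therefore known at time $s_l$. This defines the $X^i$ on $[0,s_{l+1}]$.

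The same induction shows that the solution is continuous in probability as a function of $\theta$. If the $X^i_{\wedge s_l}$ are, then so are the variables $\EE[\phi(X^i_{\wedge s_l})|W^0]$ for $\phi\in\mathcal C_b(\cX)$. Hence so is $M_{\wedge s_l}$, and so are the controls and the bounded integrands at each $t\in(s_l,s_{l+1}]$. Dominated convergence and Doob's inequality give the claim for $X^i_{\wedge s_{l+1}}$.

Thus $J^n:\Delta_n\to\RR^n$ is continuous. By Brouwer's theorem, some $\theta^n$ is equal to the Euclidean projection of $\theta^n+J^n(\theta^n)$ on $\Delta_n$. This means that $(\theta-\theta^n)\cdot J^n(\theta^n)\le0$ for all $\theta\in\Delta_n$, which gives \eqref{nash}.
\end{proof}

\subsection{Existence of a weak Nash equilibrium}

Call $(Q,\bar W,M)$ a \emph{$\pi^0$-input} if $(W^0,M)$ has law $\pi^0$, $(W^1,W^2)$ is a Brownian motion independent of $(W^0,M)$, and $Q$ is causal for $(\bar W,M)$.

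\begin{proposition}\label{limit}
There is $\PP^*\in\MM(\Omega)$ satisfying Items 1, 2 and \eqref{equil}, with the following property. Let $\pi^0\in\Pi^0$ be its $(W^0,M)$-marginal. For every $\pi^0$-input, there is a solution of \eqref{SDE} with the same law of $(Q,\bar W,M)$ and with reward at most $J(\PP^*)$. If $p_0=0$, then $M$ is deterministic under $\PP^*$.
\end{proposition}

\begin{proof}
{\bf 1.} Let $(X^{n,i},Q^{n,i},M^n)$ solve \eqref{euler} with $\theta=\theta^n$. Draw an independent index $I$ with law $\theta^n$, and let $\PP_n$ be the law of $(X^{n,I},Q^{n,I},W,M^n)$. It satisfies the hypothesis of Lemma \ref{stab}, and $J(\PP_n)=\theta^n\cdot J^n(\theta^n)$. As $M^n$ is a function of $W^0$, it also satisfies Item 2 and
\begin{equation}\label{test}
\EE^{\PP_n}\Big[\Big(\phi(X)-\int\phi\,dM\Big)\psi(W^0,M)\Big]=0
\end{equation}
for all bounded continuous $\phi,\psi$. In particular the mean of $M$ is the law of $X$. These means are tight, hence so are the laws of $M$, by Markov's inequality and Prokhorov's theorem.

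By Lemma \ref{stab}, a subsequence of $(\PP_n)$ converges to some $\PP^*$ satisfying Item 1. From now on $n$ runs along this subsequence. Item 2 and \eqref{test} pass to the limit, and the latter gives \eqref{equil}. If $p_0=0$, each $M^n$ is deterministic, and so is the limit.

{\bf 2.} Let $(Q,\Theta)$ be a $\pi^0$-input, with $\Theta=(\bar W,M)$. Set $\Theta^n:=(\bar W,M^n)$. Since $(\zeta,W^1,W^2)$ is independent of $(W^0,M^n)$, the pair $(\zeta,\Theta^n)$ converges in law to $(\zeta,\Theta)$, with $\zeta$ independent of $\Theta$. Strategies are continuous, so for each fixed $i$,
$$(\hat Q^{n,i},\Theta^n)\longrightarrow(\hat\alpha^i(\zeta,\Theta),\Theta)\quad\text{in law}.$$
By Lemma \ref{dense} and a diagonal argument, there are $i_n\le n$ such that $(\hat Q^{n,i_n},\Theta^n)\to(\hat Q,\Theta)$ in law.

Apply Lemma \ref{stab} to the laws of $(X^{n,i_n},\hat Q^{n,i_n},\Theta^n)$, with $(\hat A,\Sigma,\bar W)$ in place of $(A,\sigma,W)$. It yields a limit point $(X,\hat Q,\Theta)$ in which $\bar W$ is a Brownian motion, $X$ has drift $b$, $d\langle X\rangle=\Sigma\Sigma\tr dt$ and $d\langle X,\bar W\rangle=\Sigma\,dt$, all evaluated at $(X,Q_t,M)$. The difference of the two sides of \eqref{SDE} is then a martingale with zero bracket, so \eqref{SDE} holds. The reward of this solution is a limit point of $J^n_{i_n}(\theta^n)$. By \eqref{nash}, it is at most $\lim J(\PP_n)=J(\PP^*)$.
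\end{proof}

The measure $\PP^*$ is already admissible in the sense of \cite{BT}. The next lemma, proved in Subsection \ref{causal}, supplies our stronger Item 3.

\begin{lemma}\label{proj}
Let $\PP$ satisfy Items 1 and 2, and let $X$ be causal for $(W^0,M)$ under $\PP$. Then some admissible control has the same law of $(X,W^0,M)$ and the same reward as $\PP$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\PP^*$ and $\pi^0$ from Proposition \ref{limit}, and let $\PP\in\cP(\pi^0)$. Adjoining an independent $W^2$ to $\PP$ gives a $\pi^0$-input. The corresponding solution in Proposition \ref{limit} satisfies Item 1 and gives $(Q,W,M)$ the same law as $\PP$. By Assumption \ref{H} (ii), its law on $\Omega$ is $\PP$. Hence $J(\PP)\le J(\PP^*)$.

Under $\PP^*$, the conditional law of $X_{\wedge t}$ given $(W^0,M)$ is $M_{\wedge t}$, so Lemma \ref{proj} applies. It gives an element of $\cP(\pi^0)$ which satisfies \eqref{equil} and has reward $J(\PP^*)$. This is a weak relaxed solution.
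\end{proof}

\begin{remark}
Contrary to a comment in \cite{BT}, Lipschitz continuity in $x$ does not imply (ii) when $\sigma$ is controlled. Take $A=\{-1,1\}$ and $dX=a\,dW^1$. Let $Q_t$ be uniform until $T/2$, and equal to $\delta_\epsilon$ afterwards. The sign $\epsilon$ may be that of $X_{T/2}$, or an independent fair coin, and the law of $(Q,W)$ is the same in both cases.

If (ii) is replaced by Lipschitz continuity, the solution of \eqref{SDE} is still determined by its input, see Section \ref{S5}. Proposition \ref{limit} then gives optimality against all $\pi^0$-inputs. This covers all admissible $A$-valued controls and, when $p_0=0$, all admissible relaxed controls.
\end{remark}

\subsection{Causality of the equilibrium}\label{causal}

\begin{proof}[Proof of Lemma \ref{proj}]
We project $Q$ on the filtration of $(X,W^0,M)$ and then rebuild $W^1$. Adjoin an independent $p_1$-dimensional Brownian motion $B$. Let $\mathbb H\subset\mathbb G$ be the usual augmentations of the filtrations of $(W^0,M)$ and $(X,B,W^0,M)$. Since $(X,B)$ is causal for $(W^0,M)$, every $\mathbb H$-martingale is a $\mathbb G$-martingale. We omit $(X,M)$ from the coefficients.

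{\bf 1.} Let $\tilde Q_t:=\EE[Q_t|\mathcal G_t]$ be the optional projection of $Q$. The reward and the generator are linear in $Q$, with $\mathbb G$-adapted coefficients. So replacing $Q$ by $\tilde Q$ preserves the reward, and Item 1 holds in $\mathbb G$ for test functions of $(X,W^0)$.

{\bf 2.} Let $\mathcal S$ be the $L^2$-closed span of the martingales $\mathbf 1_F(K_{\cdot\vee s}-K_s)$, where $F\in\mathcal G_s$ and $K$ is a continuous square integrable $\mathbb H$-martingale. By orthogonal projection, the $\mathbb G$-martingale part of $X$ is $N+R$, where $N$ has components in $\mathcal S$, and $R$ is continuous with zero bracket against $\mathcal S$. Write $d\langle R\rangle_t=c_tdt$.

Although $W^1$ is not $\mathbb G$-adapted, we may compute covariations with it as limits in probability of Riemann sums. For $K$ as above, $\sum\Delta K\Delta W^1\to0$ in $L^2$, by Item 2. This extends in $L^1$ to all $K\in\mathcal S$, because $\EE|\sum\Delta K\Delta W^1|\le\|K_T\|_{2}\|W^1_T\|_{2}$ for every partition. In the same way $B$ has zero bracket against $\mathcal S$ and $X$, hence against $R$.

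It follows that $R$ and $X$ have the same covariation with $W^1$. By \eqref{char}, the covariation matrix of $(R,W^1)$ has density
$$
\begin{pmatrix}c_t&\sigma^1_t(Q_t)\\ \sigma^1_t(Q_t)\tr&I\end{pmatrix},
$$
which is therefore nonnegative. Conditioning on $\mathcal G_t$, the same holds with $\tau_t:=\sigma^1_t(\tilde Q_t)$ in place of $\sigma^1_t(Q_t)$. Equivalently, $cc^+\tau=\tau$ and $\tau\tr c^+\tau\le I$. We may thus define
$$
\tilde W^1:=\int_0^\cdot\tau\tr c^+dR+\int_0^\cdot(I-\tau\tr c^+\tau)^{1/2}dB .
$$
Then $\langle\tilde W^1\rangle_t=tI$ and $d\langle X,\tilde W^1\rangle=\tau\,dt$. Moreover $\tilde W^1$ has zero bracket against $\mathcal S$, which contains the components of $W^0$. So the law of $(X,\tilde Q,\tilde W^1,W^0,M)$ satisfies Item 1.

{\bf 3.} Let $K$ be a bounded $\mathbb H$-martingale. Its continuous martingale part lies in $\mathcal S$, and the remainder has a pure jump bracket. Hence $[K,\tilde W^1]=0$, and so $\EE[K_T\mathbf 1_F(\tilde W^1_t-\tilde W^1_s)]=0$ for $s\le t$ and $F\in\mathcal G_s$. By L\'evy's theorem, $\tilde W^1$ is a Brownian motion in the filtration $(\mathcal G_t\vee\mathcal H_T)_t$. This gives Item 2.

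Finally, $(\tilde Q,\tilde W^1)_{\wedge t}$ is a.s.\ a function of $(X,B,W^0,M)_{\wedge t}$, so $(\tilde Q,\tilde W^1)$ is causal for $(W^0,M)$. The increments of $\tilde W^1$ after $t$ are independent of $\mathcal G_t\vee\mathcal H_T$. Together, these two facts give Item 3.
\end{proof}

\section{McKean-Vlasov second order backward SDEs}\label{S4}

In this section and the next, $p_0=0$ and $b=\sigma\lambda$, where $\lambda_t(x,a,m)\in\RR^p$ is Borel and depends on $(x,m)$ only through $(x_{\wedge t},m_{\wedge t})$. This includes the setting of \cite{BT}, where $A$ is a product and $\lambda,\sigma$ each depend on one factor. As before, $Q_t$ may be any probability measure on $A$.

\begin{assumption}\label{H2}
The functions $\lambda,\sigma,f,\xi$ are bounded, and continuous in $(x,a,m)$ for each $t$. For each $m$, the functions $\lambda,\sigma$ are locally Lipschitz in $x$, uniformly in $(t,a)$.
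\end{assumption}

For $m\in\MM(\cX)$, let $\overline\cP^m_{s,x}$ be the set of laws of $(X,Q)$ such that $X_{\wedge s}=x_{\wedge s}$ and, on $[s,T]$, $X$ is a semimartingale with drift $b_t(X,Q_t,m)$ and $d\langle X\rangle_t=(\sigma\sigma\tr)_t(X,Q_t,m)dt$. Let $\cP^m$ be the set of $X$-marginals of $\overline\cP^m_{0,x_0}$. Define
\begin{align*}
V^m_s(x)&:=\sup_{\PP\in\overline\cP^m_{s,x}}\EE^\PP\Big[\xi(X)+\int_s^Tf_t(X,Q_t,m)dt\Big],\\
F_t(x,z,\Gamma,m)&:=\sup\big\{(f_t+z\cdot b_t)(x,\nu,m):\ \nu\in\hat A,\ (\sigma\sigma\tr)_t(x,\nu,m)=\Gamma\big\}.
\end{align*}

By Karandikar \cite{K}, two continuous adapted processes on $\cX$ have a progressive covariation process which is valid under every law making them semimartingales. Left difference quotients give a common version of its density, when there is one. We denote by $\hat\sigma^2$ the density of $\langle X\rangle$.

\begin{definition}
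A triple $(m,Y,Z)$ solves the \textbf{McKean-Vlasov 2BSDE} if $Y$ is a c\`adl\`ag adapted process on $\cX$ with $Y_T=\xi$, $Z$ is progressive,
$$\sup_{\PP\in\cP^m}\EE^\PP\Big[\sup_tY_t^2+\int_0^TZ_t\tr\hat\sigma_t^2Z_tdt\Big]<\infty,$$
and the process
$$U:=Y-Y_0+\int_0^\cdot F_t(X,Z_t,\hat\sigma^2_t,m)dt-\int_0^\cdot Z_t\cdot dX_t$$
has the following properties:
\begin{enumerate}
\item under each $\PP\in\cP^m$, it is a supermartingale with $\langle U,X\rangle=0$;
\item $m\in\cP^m$, and $U$ is a martingale under $m$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{second}
Under Assumption \ref{H2}, the McKean-Vlasov 2BSDE has a solution $(m,Y,Z)$ in which $m$ is an equilibrium law of the game, and $Y_t(x)=V^m_t(x)$ for all $(t,x)$.
\end{theorem}

\section{Proof of Theorem \ref{second}}\label{S5}

Let $\PP^*$ be given by Proposition \ref{limit}, and let $m$ be the value of $M$ under $\PP^*$. By \eqref{equil}, $m$ is the law of $X$, so $m\in\cP^m$. We drop $m$ from the notation.

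\subsection{The equilibrium and its value function}

The Araki-Yamagami inequality \cite{AY} states that $\||L|-|L'|\|\le\sqrt2\,\|L-L'\|$ in Hilbert-Schmidt norm, where $|L|:=(L^*L)^{1/2}$. We have $\gamma(\nu)=|L|$ for the operator $L:z\mapsto(\sigma(\cdot)-\sigma(\nu))\tr z$ from $\RR^d$ to $L^2(\nu;\RR^p)$. So $b$ and $\Sigma$ are locally Lipschitz in $x$, uniformly in $(t,\nu)$.

By It\^o's theory, for any Brownian motion $\bar W$ and adapted $Q$, equation \eqref{SDE} started from $(s,x)$ has a unique solution. It is continuous in probability in $(s,x)$, and its joint law with $Q$ is determined by the law of $(Q,\bar W)$.

Conversely, a continuous martingale with bracket $\int\Sigma\Sigma\tr dt$ equals $\int\Sigma\,d\bar W$ for a Brownian motion $\bar W$ on an extension of the space \cite[Theorem 4.5.2]{SV}. So every element of $\overline\cP_{s,x}$ comes from such a solution, and $Q$ is then causal for $\bar W$. Proposition \ref{limit} now gives
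\begin{equation}\label{opt}
J(\PP^*)=V_0(x_0).
\end{equation}
Thus $m$ is an equilibrium law.

\begin{lemma}\label{dpp}
The function $V$ is bounded and continuous. If, on some filtered space, $X$ has drift $b_t(X,Q_t)$ and $d\langle X\rangle_t=(\sigma\sigma\tr)_t(X,Q_t)dt$, then
$$S_t:=V_t(X)+\int_0^tf_r(X,Q_r)dr$$
is a supermartingale.
\end{lemma}

\begin{proof}
The reward of a fixed pair $(Q,\bar W)$ is continuous in $(s,x)$, so $V$ is lower semicontinuous. Let $(s_n,x_n)\to(s,x)$ and $\PP_n\in\overline\cP_{s_n,x_n}$. The proof of Lemma \ref{stab}, applied on $[s',T]$ for each $s'>s$, gives a subsequence which converges to an element of $\overline\cP_{s,x}$, with convergence of the rewards. So $V$ is upper semicontinuous.

Fix $s\le t$ and $\varepsilon>0$. By continuity, $\cX$ is covered by countably many open sets, on each of which one pair $(Q,\bar W)$ is $\varepsilon$-optimal for $V_t$. This yields a Borel family of $\varepsilon$-optimal laws $\PP_y\in\overline\cP_{t,y}$. Following $\PP\in\overline\cP_{s,x}$ until $t$, and $\PP_{X_{\wedge t}}$ afterwards, gives an element of $\overline\cP_{s,x}$. Letting $\varepsilon\to0$,
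$$V_s(x)\ge\EE^\PP\Big[\int_s^tf_r(X,Q_r)dr+V_t(X)\Big].$$
It remains to apply this to the conditional law of $(X,Q)$ given the past at time $s$, which a.s.\ belongs to $\overline\cP_{s,X}$. See \cite[Section 6.1]{SV} for the concatenation and conditioning of martingale problems.
\end{proof}

\subsection{The 2BSDE solved by the value function}

Set $Y_t:=V_t(X)$, and omit $X$ from the coefficients. By Lemma \ref{dpp}, $Y$ is a bounded continuous semimartingale under every law in $\cP^m$. Define, independently of the law,
$$Z_t:=(\hat\sigma^2_t)^+\,\frac{d\langle X,Y\rangle_t}{dt}.$$
Fix $\PP\in\overline\cP_{0,x_0}$, and let $X^c:=X-x_0-\int_0^\cdot b_t(Q_t)dt$.

{\bf 1.} The process $\int Z\cdot dX^c$ is the Kunita-Watanabe projection on $X^c$ of the martingale part of $Y$. Hence $\langle U,X\rangle=0$ and $\int_0^TZ\tr\hat\sigma^2Z\,dt\le\langle S\rangle_T$. Let $C$, independent of $\PP$, bound $|S|$. As $S$ is a supermartingale, It\^o's formula for $(C-S)^2$ gives $\EE^\PP\langle S\rangle_T\le4C^2$. This is the required integrability of $Z$.

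By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
|z\cdot b_t(\nu)|\le\|\lambda\|_\infty(z\tr\Gamma z)^{1/2}\quad\text{whenever }(\sigma\sigma\tr)_t(\nu)=\Gamma .
\end{equation}
It follows that $\sup_t|U_t|\in L^2(\PP)$. By the definition of $U$,
\begin{equation}\label{U}
U=S-S_0-\int_0^\cdot Z_t\cdot dX^c_t+\int_0^\cdot\big[F_t(Z_t,\hat\sigma^2_t)-(f_t+Z_t\cdot b_t)(Q_t)\big]dt .
\end{equation}
The last integrand is nonnegative, since $(\sigma\sigma\tr)_t(Q_t)=\hat\sigma^2_t$.

{\bf 2.} A Carath\'eodory function has a measurable maximizer on a measurable family of nonempty compact sets \cite[Corollary 18.8 and Theorem 18.19]{AB}. So there is a progressive $Q'$ which attains the supremum in $F_t(Z_t,\hat\sigma^2_t)$. Set $\kappa:=(\hat\sigma^2)^+(b(Q')-b(Q))$. By \eqref{CS},
$$\hat\sigma^2\kappa=b(Q')-b(Q)\quad\text{and}\quad\kappa\tr\hat\sigma^2\kappa\le4\|\lambda\|_\infty^2 .$$
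The stochastic exponential of $\int\kappa\cdot dX^c$ thus defines a probability $\PP'\sim\PP$. Under it, $X$ has drift $b(Q')$ and $d\langle X\rangle=(\sigma\sigma\tr)(Q')dt$.

Write \eqref{U} for $(\PP',Q')$. The last integral vanishes, so $U$ is a local $\PP'$-supermartingale by Lemma \ref{dpp}. Since $\langle U,X\rangle=0$, Girsanov's theorem shows that $U$ has the same finite variation part under $\PP$ and $\PP'$. Hence $U$ is a $\PP$-supermartingale.

{\bf 3.} Under $\PP^*$, \eqref{opt} gives $\EE[S_T]=S_0$, so $S$ is a martingale. By \eqref{U}, $U$ is then a submartingale, hence a martingale by Step 2. Finally, $U$ is adapted to the augmented filtration of $X$, so both properties hold in that filtration. \qed

\appendix
\section{Two counterexamples}

\subsection{Controls must not anticipate the random measure}\label{A1}

In the following game, the population is forced to toss a public coin, and a player gains from seeing it early. The need for public randomization is a known phenomenon in dynamic games. Our example is inspired by those of Harris, Reny \& Robson \cite{HRR} and Levy \& McLennan \cite{LM}.

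\begin{proposition}
There are coefficients satisfying Assumption 3.1 of \cite{BT} for which the game has no weak relaxed solution, if Item 3 is weakened to causality for $W$. This holds with either wording of Item 2.
\end{proposition}

\begin{proof}
Take $T=4$, $p_1=p_0=1$, $A=[-1,1]$, and $X=(w,y)$ started at $0$, with $dw=dW^0$ and $dy=a\,dt$. The state is an explicit function of $(Q,W)$, so the state equation is well posed. In the formulas below, $y$ is truncated to $[-4,4]$, which affects no controlled path.

Let $(g^k)_{k\ge1}$ be $1$-Lipschitz maps from $\mathcal C([0,2],\RR)$ to the unit disc of $\RR^2=\mathbb C$, whose real span is dense in $L^2$ of the Wiener measure. Set $g_s:=g^k$ for $s\in(2^{-k},2^{1-k}]$. Let $z(u):=\frac2\pi\arcsin(\sin u)$, and
$$
v(x):=y_3-y_2,\qquad\rho(m):=\Big(\int\!\!\int_0^1y_s^2ds\,dm\Big)^{1/2},\qquad e(m):=\exp\Big(i\pi\!\int v\,dm\Big).
$$
Set $v^*:=z\big(4\pi(w_2-w_1)/\rho\big)$ if $\rho>0$, and $v^*:=0$ otherwise. The rewards
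\begin{align*}
f_t&:=\mathbf 1_{t\ge3}\Big[\int_0^1\big(y_s\,g_s(w)\cdot e(m)-y_s^2\big)ds-\rho\,|v-v^*|\Big],\\
\xi&:=-\sup_{1\le t\le4}|y_t-y_1-(t-2)^+v|
\end{align*}
are bounded and continuous in $(x,m)$. Suppose that $\PP$ is a solution.

{\bf 1.} Replace the control after time $1$ by $\mathbf 1_{t>2}v^*$. This removes the penalties $\xi$ and $\rho|v-v^*|$, and leaves the rest of the reward unchanged. So both penalties vanish $\PP$-a.s. By \eqref{equil}, on $\{\rho>0\}$ we have $e(M)=\psi(4\pi G/\rho)$, where $\psi:=\exp(i\pi z)$ and $G:=W^0_2-W^0_1$.

{\bf 2.} The function $\psi$ has period $2\pi$ and mean zero, so it has a primitive bounded by $\pi$. Condition on $\mathcal F_1$ and on the bridge of $W^0$ over $[1,2]$. Then $\rho$ is fixed, $G$ is standard Gaussian, and $g_s$ is a $1$-Lipschitz function of $G$ bounded by $1$. An integration by parts gives
$$\big|\EE[g_s\cdot e(M)\,|\,\mathcal F_1]\big|\le\frac{\rho}{4\pi}\,\pi\,(1+\EE|G|)\le\frac\rho2\quad\text{on }\{\rho>0\}.$$
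By \eqref{equil}, $\rho^2=\EE[\int_0^1y_s^2ds\,|\,W^0,M]$. In particular $y$ vanishes on $[0,1]$ when $\rho=0$. Therefore
$$J(\PP)\le\EE\Big[\frac\rho2\int_0^1|y_s|ds\Big]-\EE[\rho^2]\le-\frac12\EE[\rho^2].$$
The control $\mathbf 1_{t>2}v^*$ earns $0$. Hence $J(\PP)=0$, $\rho=0$ a.s., and $y_t=(t-2)^+v$.

{\bf 3.} Now $M$ is determined by $W^0$ and the law $\nu$ of $v$ under $M$. Since $\nu$ is a.s.\ a function of $M_{\wedge t}$ for each $t>2$, the pair $(\nu,W^0_{\wedge2})$ is independent of the increments of $W^0$ after time $2$. We may thus realize the law of $(W^0,M)$ with $\nu=h(\zeta,W^0_{\wedge2})$, where $\zeta$ is uniform and independent of $W$.

Then $e(M)$ is a unit vector depending on $(\zeta,W^0_{\wedge2})$. By the choice of the $g^k$, the function $c_s:=\EE[g_s\cdot e(M)|\zeta]$ is a.s.\ nonzero in $L^2(0,1)$. Let $y$ maximize $\int_0^1(y_sc_s-y_s^2)ds$ among $1$-Lipschitz paths started at $0$, and keep it constant after time $1$. This path is an $L^2$ projection of $c/2$, so it is a measurable function of $\zeta$. The maximum is positive, because these paths form a symmetric convex set with dense span.

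All the processes are adapted to the filtration of $W$ enlarged by $\zeta$ at time $0$. So this control satisfies Items 1 and 2, and is causal for $W$. Its reward is positive, which contradicts the optimality of $\PP$.
\end{proof}

The step of \cite{BT} which fails is the lower hemicontinuity in Proposition 3.3 (ii) there. Suppose that $M^n$ reveals the sign of $\sin(nW^0_1)$ after time $1$. In the limit this sign is independent of $W$, so the weaker definition lets a control use it from time $0$. No sequence of admissible controls for $M^n$ approximates such a control.

\subsection{The two actions must be relaxed jointly}\label{A2}

The notation of \cite[Section 4]{BT} restricts $Q_t$ to product measures, whereas the existence theorem invoked there produces general ones. Under this restriction there may be no equilibrium.

Take $A=\{0,1\}^2$, $d=p=1$, $x_0=0$, $\lambda=0$, $\xi=0$ and $\sigma(a,a')=a'$. Let $m^0$ be the law of $W/\sqrt2$. Let $(\phi_j)$ be a sequence of continuous functions on $\cX$, bounded by $1$, which separates measures. Set
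$$
D_{j,t}(m):=\int\phi_j\,d(m_{\wedge t}-m^0_{\wedge t}),\qquad f_t:=-|a-a'|-\sum_j2^{-j}\phi_j(x_{\wedge t})D_{j,t}(m).
$$
Alternating ever faster between $(0,0)$ and $(1,1)$ gives laws of $X$ which tend to $m^0$. Comparing an equilibrium $m$ with these controls yields
$$
\EE\int|a-a'|\,dQ+\int_0^T\sum_j2^{-j}D_{j,t}(m)^2dt\le0 .
$$
So $Q_t$ is carried by the diagonal, and $m=m^0$, which gives $Q_t(a'=1)=\frac12$. Hence $Q_t=\frac12(\delta_{(0,0)}+\delta_{(1,1)})$ for a.e.\ $t$, and this is not a product measure.

\end{document}
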